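# A short proof of the scaling limit of skew plane partitions with a non-lattice back wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier, Mkrtchyan, Reshetikhin and Tingley found the bulk correlations, the frozen boundary, the limit shape and the bead limit of random skew plane partitions with a piecewise periodic back wall. We give a short, complete proof of these results. It rests on the order in which the zeros and poles of the Okounkov–Reshetikhin integrand lie on the real line. This order controls the critical points through one partial-fraction identity, and it supplies the contours through the maximum principle. The wall need not be periodic and, except for the bead limit, need not be piecewise linear.

## 1. Introduction

### Known results

Okounkov and Reshetikhin [OR1, OR2] expressed the correlations of $q^{\mathrm{volume}}$ skew plane partitions through a double contour integral. They found its asymptotics for walls with lattice slopes. Boutillier, Mkrtchyan, Reshetikhin and Tingley [BMRT] treated piecewise periodic walls with non-lattice slopes. Their main theorem (Theorem 4.1, with Proposition 3.1) says that above a single smooth curve the correlations converge to determinants of the incomplete beta kernel.

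Most of their proof goes into counting the non-real critical points of an action function. They locate all such points as the height tends to $+\infty$ and to $-\infty$, examining the corners of the wall. They then exclude roots on the cut, classify the real double roots, and follow the count through finite heights. The contours are described by a figure of level curves.

Mkrtchyan [M] extended the result, with the same general strategy, to all walls with a piecewise linear limit. These are the only direct proofs of the local limit that I know. Ahn [A] obtained limit shapes and global fluctuations by Macdonald difference operators. In related models, critical points are counted through the real roots of exact or approximating polynomial equations [P, DM, MP], and contours are found by determining where level curves or steepest paths end [P, BD].

### What is new

Two short arguments replace the counting of roots and the study of level curves.

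1. **One identity** (Lemma 2) shows that a non-real critical point is unique and simple. It also shows that this point excludes real critical points and stays away from the cut.
2. **The contours need not be located.** The maximum principle gives some path below the saddle level and some path above it (Lemma 3). They cross exactly once, and this alone forces their endpoints into the required intervals.

Neither argument refers to corners or needs a closed form for the action. The main theorem of [BMRT] is proved in Sections 2–5. Sections 6 and 7 prove their other main results.

The only result about the model that we quote is the exact kernel of [OR1, OR2], which is also the starting point of [BMRT]. Obtaining the limit as the residue at $z=w$ is the idea of [OR1]. The maximum principle is a familiar tool for level sets in saddle point analysis; see for example [CDKL]. The concavity in Section 3 is a variant of a monotonicity argument in [BMRT].

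### The model

Fix integers $M,N>0$. A *back wall* is a continuous function $W$ on $[-M,N]$ with $W(-M)=M/2$, $W(N)=N/2$, and slope $\pm\frac12$ between consecutive integers. Let $U$ and $D$ be the sets of half-integers at which $W$ rises and falls.

A skew plane partition, cut into diagonal slices, is a sequence of partitions $\pi(t)$, $-M\le t\le N$, whose first and last terms are empty. It satisfies $\pi(m-\frac12)\prec\pi(m+\frac12)$ for $m\in U$, and the reverse relation for $m\in D$. Here $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$. Its probability is proportional to $\exp(-r\sum_t|\pi(t)|)$.

A *site* is a pair $v=(t,h)$ with $t\in\mathbb Z\cap(-M,N)$ and $h\in\frac{|t|+1}2+\mathbb Z_{\ge0}$. It is *occupied*, that is, it is the centre of a horizontal lozenge, if $h=W(t)+\pi_i(t)-i+\frac12$ for some $i$. The height $H_\pi(t,h)$ of the stepped surface above the floor is the number of vacant sites in column $t$ below $h$.

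Let $r\to0$ along a sequence, with $-rM\to A$, $rN\to B$, and $rW(s/r)\to V(s)$ for $A<s<B$. We assume that the slope $\alpha=V'$ satisfies
$$|\alpha|\le\tfrac12-\epsilon\quad\text{almost everywhere, for some }\epsilon>0 .$$
The walls of [BMRT] are a special case, with $\alpha$ piecewise constant and rational.

For $\tau\in(A,B)$ put $a=e^{A-\tau}$ and $b=e^{B-\tau}$, so that $a<1<b$. Define
$$\kappa(x)=\alpha(\tau+\log x)+\tfrac12\operatorname{sgn}(1-x),\qquad g(z)=\frac\tau2+\int_a^b\frac{\kappa(x)\,dx}{z-x}.$$
The proof rests on the sign condition
$$(1-x)\,\kappa(x)\ \ge\ \epsilon\,|1-x|\qquad\text{a.e. on }[a,b].\tag{1}$$
Let $\mathbb H$ be the open upper half-plane, and let $J$ be the arc $(\mathbb R\cup\{\infty\})\setminus[a,b]$.

For $\zeta\in\mathbb H$, the *incomplete beta kernel* is
$$\mathcal B_\zeta(\Delta t,\Delta h)=\frac1{2\pi i}\int_{\bar\zeta}^{\zeta}(1-z)^{\Delta t}z^{-\Delta h-\Delta t/2}\,\frac{dz}z .\tag{2}$$
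The path crosses $\mathbb R$ once, in $(0,1)$ if $\Delta t\ge0$ and in $(-\infty,0)$ otherwise. For differences of sites the exponents are integers.

The *bead process* [B] with parameter $\beta$ and density $\delta/\pi$ is the determinantal process on $\mathbb Z\times\mathbb R$ with kernel
$$\frac{\delta}{2\pi}\int\big(\beta+i\varphi\sqrt{1-\beta^2}\big)^{\Delta t}e^{-i\varphi\delta\Delta\xi}\,d\varphi.\tag{3}$$
Here $\int$ means $\int_{[-1,1]}$ if $\Delta t\ge0$, and $-\int_{\mathbb R\setminus[-1,1]}$ otherwise.

### The theorem

**Theorem.**

**(a) Frozen boundary.** The function $g$ attains its maximum $\chi_0(\tau)$ over $J$ at a single point $x_*$. The function $\chi_0$ is real analytic on $(A,B)$, and $\chi_0(\tau)\ge|\tau|/2$. For real $\chi$, the equation $g(\zeta)=\chi$ has a root $\zeta\in\mathbb H$ if and only if $\chi>\chi_0(\tau)$. This root is unique and simple.

**(b) Bulk.** Let $\chi>\chi_0(\tau)$. Let $v_1,\dots,v_k$ be distinct sites with fixed differences and $rv_i\to(\tau,\chi)$. Then
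$$\mathbb P(v_1,\dots,v_k\text{ are occupied})\longrightarrow\det\big[\mathcal B_\zeta(v_i-v_j)\big]_{i,j=1}^k .$$
In particular, the limiting density is $\rho(\tau,\chi)=\frac1\pi\arg\zeta$.

**(c) Frozen region.** In the region $|\tau|/2\le\chi<\chi_0(\tau)$, put $\rho=1$ if $x_*<0$ and $\rho=0$ if $x_*>0$. Uniformly for $rv$ in a compact subset of this region,
$$\mathbb P(v\text{ is occupied})=\rho(rv)+O(e^{-c/r})\qquad\text{for some }c>0.$$

**(d) Limit shape.** Locally uniformly, in probability,
$$rH_\pi(\lfloor\tau/r\rfloor,\chi/r)\longrightarrow H(\tau,\chi)=\int_{|\tau|/2}^\chi\big(1-\rho(\tau,y)\big)\,dy.$$
The function $H$ is real analytic where $\chi>\chi_0(\tau)$.

**(e) Beads.** Suppose $V$ is piecewise linear, and extend it with slope $-\frac12$ to the left of $A$ and slope $\frac12$ to the right of $B$. Let the slope jump by $d_k$ at the corner $A_k$; the points $A$ and $B$ count as corners. Fix $\tau_0\in(A,B)$, let $\alpha_-,\alpha_+$ be the left and right slopes there, and put
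$$d=\alpha_+-\alpha_-,\qquad \Lambda=\prod_{A_k\ne\tau_0}\Big|2\sinh\frac{\tau_0-A_k}2\Big|^{d_k},\qquad \ell=(\Lambda e^{-\chi})^{1/(1-d)} .$$
Let $\chi\to\infty$ and $(\tau-\tau_0)/\ell\to y\in\mathbb R$. Then $\ell^{-1}\log\zeta$ tends to the unique solution $\sigma\in\mathbb H$ of
$$\sigma=e^{i\pi(1/2-\alpha_+)}(\sigma+y)^d .\tag{4}$$
In the coordinates $(t,\xi)=(t,\ell h)$, the process with kernel $\mathcal B_\zeta$ converges to the bead process with parameter $\cos\arg\sigma$ and density $\operatorname{Im}\sigma/\pi$.

In particular, if $\tau=\tau_0$ is not a corner, then
$$\log\zeta=\Lambda e^{-\chi}e^{i\pi(1/2-\alpha(\tau))}\big(1+O(e^{-\chi})\big).$$
The parameter is then $\sin\pi\alpha(\tau)$, and the density in the coordinate $e^{-\chi}h$ is $\Lambda\cos(\pi\alpha(\tau))/\pi$.

*Notation of [BMRT].* Their critical point is $z_c=e^\tau\zeta$, and their corner variables are $p=|y|^{1-d}$ and $s=-\sigma/|y|$. The sign of $\Delta t/2$ in (2) and the bead constants at a corner differ from theirs by what appear to be misprints there. Both are derived below.

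## 2. The kernel

We use the following theorem.

**Theorem ([OR1]; [OR2, Theorem 2]).** Put
$$F_t(z)=\prod_{m\in U,\ m<t}(1-e^{rm}/z)\prod_{m\in D,\ m>t}(1-ze^{-rm})^{-1}.$$
The points $(t,\pi_i(t)-i)$ form a determinantal process, whose kernel at $(t_1,k_1),(t_2,k_2)$ is
$$\frac1{(2\pi i)^2}\oint_{|z|=R_1}\oint_{|w|=R_2}\frac{F_{t_1}(z)z^{-k_1}}{F_{t_2}(w)w^{-k_2}}\,\frac{dz\,dw}{z(z-w)}.$$
Here $R_1<e^{r(t_1+1/2)}$ and $R_2>e^{r(t_2-1/2)}$. Moreover $R_1>R_2$ if $t_1\ge t_2$, and $R_1<R_2$ otherwise.

The two products in $F_t$ have $W(t)+t/2$ and $W(t)-t/2$ factors. Rescale $z$ and $w$ by $e^\tau$, and drop a factor of the form $c(v_1)/c(v_2)$, which changes no determinant. The kernel of the occupied sites becomes
$$K(v_1,v_2)=\frac1{(2\pi i)^2}\oint\oint\frac{G_{v_1}(z)}{G_{v_2}(w)}\,\frac{dz\,dw}{z(z-w)},\qquad G_v(z)=z^{-n}\,\frac{\prod_{m\in U,\,m<t}(x_m-z)}{\prod_{m\in D,\,m>t}(x_m-z)},\tag{5}$$
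where $x_m=e^{rm-\tau}$ and $n=h+\frac{t-1}2$. Since $n\ge\max(0,t)$, the function $1/G_v$ is regular at $0$ and $G_v$ is regular at $\infty$.

Write $v_1-v_2=(\Delta t,\Delta h)$. If $\Delta t\ge0$, then
$$\frac{G_{v_1}(w)}{G_{v_2}(w)}=w^{-\Delta h-\Delta t/2}\prod_{t_2<m<t_1}(x_m-w).\tag{6}$$

**Lemma 1 (change of contours).** Let $\Gamma_-,\Gamma_+$ be piecewise smooth cycles that meet each other only in finitely many transversal crossings. Suppose that $\Gamma_-$ has winding number $1$ about $0$ and winding number $0$ about the other poles of $G_{v_1}$. Suppose that $\Gamma_+$ has winding number $1$ about $0$ and about every finite zero of $G_{v_2}$. Let $I$ be the double integral (5) taken over $z\in\Gamma_-$, $w\in\Gamma_+$. Then
$$K(v_1,v_2)=I+\frac1{2\pi i}\int_{\Gamma_+}\big(\mathbf 1_{\Delta t\ge0}-\operatorname{ind}_{\Gamma_-}(w)\big)\frac{G_{v_1}(w)}{G_{v_2}(w)}\,\frac{dw}w ,\tag{7}$$
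where $\operatorname{ind}$ denotes the winding number.

*Proof.* By the residue theorem,
$$\frac1{2\pi i}\int_{\Gamma_-}\frac{G_{v_1}(z)\,dz}{z(z-w)}=L(w)+\operatorname{ind}_{\Gamma_-}(w)\,\frac{G_{v_1}(w)}w ,$$
where $L$, the residue at $z=0$, is a polynomial in $1/w$. So the right side of (7) equals
$$\frac1{2\pi i}\int_{\Gamma_+}\Big(\frac{L(w)}{G_{v_2}(w)}+\mathbf 1_{\Delta t\ge0}\,\frac{G_{v_1}(w)}{w\,G_{v_2}(w)}\Big)dw .$$
By (6), this integrand has finite poles only at $0$ and at zeros of $G_{v_2}$. Hence the right side of (7) does not depend on the cycles. For the original circles its second term vanishes. ∎

Now let $rv\to(\tau,\chi)$. Give mass $r$ to each point $rm$. The points with $m\in U$ converge weakly to $(\frac12+\alpha(s))\,ds$, and those with $m\in D$ to $(\frac12-\alpha(s))\,ds$. So the zeros minus the poles of $G_v$ in $\mathbb C$, each with mass $r$, converge to
$$d\nu=\mathbf 1_{[a,b]}(x)\,\kappa(x)\frac{dx}x-\Big(\chi+\frac\tau2\Big)\delta_0 .$$
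Counting factors gives $\int_a^b\kappa\,dx/x=\tau$. Hence $\nu(\mathbb R)=\tau/2-\chi$, $g(0)=-\tau/2$ and $g(\infty)=\tau/2$.

Define
$$u(z)=\int\log|z-x|\,d\nu(x),\qquad C(z)=\int\frac{d\nu(x)}{z-x}=\frac{g(z)-\chi}z .\tag{8}$$
In $\mathbb H$ the *action* $S(z)=\int\log(z-x)\,d\nu(x)$ satisfies $\operatorname{Re}S=u$ and $S'=C$. Its critical points are the roots of $g=\chi$.

The functions $u_r=r\log|G_v|$ converge to $u$ locally uniformly in $\mathbb H$, with all derivatives. Near the real axis we need only the following locally uniform bounds:
$$u_r\le u+o(1)\ \text{ off }\{0\}\cup[1,b],\qquad u_r\ge u-o(1)\ \text{ off }\{0\}\cup[a,1].\tag{9}$$
For the first bound, the contribution of the poles converges locally uniformly. In the contribution of the zeros, replace $\log|z-x|$ by the continuous function $\log\max(|z-x|,\eta)$. This can only increase $u_r$, and it changes $u$ by $O(\eta)$ because $\kappa$ is bounded. Let $r\to0$ and then $\eta\to0$. The second bound follows by exchanging zeros and poles.

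## 3. Critical points: proof of (a)

**Lemma 2.** Suppose $\zeta\in\mathbb H$ and $g(\zeta)=\chi\in\mathbb R$. Then
$$g(z)-\chi=\frac{(z-\zeta)(z-\bar\zeta)}{1-z}\int_a^b\frac{d\mu(x)}{z-x},\qquad d\mu(x)=\frac{(1-x)\kappa(x)}{|x-\zeta|^2}\,dx .\tag{10}$$
Consequently $\zeta$ is the only root of $g=\chi$ in $\mathbb H$, it is simple, and $g<\chi$ on $J$. Moreover,
$$\chi-\frac\tau2\ \ge\ \epsilon\int_a^b\frac{|1-x|}{|x-\zeta|^2}\,dx .\tag{11}$$

*Proof.* Expand in partial fractions:
$$f(x):=\frac{x(1-x)}{(x-\zeta)(x-\bar\zeta)}=-1+\frac c{x-\zeta}+\frac{\bar c}{x-\bar\zeta}.$$
As a function of $x$, the quotient $\frac{f(z)-f(x)}{z-x}$ is therefore a linear combination of $\frac1{\zeta-x}$ and $\frac1{\bar\zeta-x}$. Both have $\nu$-integral zero, since $C(\zeta)=C(\bar\zeta)=0$. Hence
$$f(z)C(z)=\int\frac{f(x)\,d\nu(x)}{z-x},$$
which is (10).

By (1), $\mu$ is a nonzero positive measure. So the integral in (10) has strictly negative imaginary part for $z\in\mathbb H$. This gives uniqueness and simplicity. For real $z\notin[a,b]$ the integral has the sign of $z-1$, so $g(z)<\chi$. Letting $z\to\infty$ gives $\chi-g(\infty)=\mu([a,b])>0$, and (11) follows from (1). ∎

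**The maximum.** The coordinate $y=1/(z-1)$ maps $J$ onto a bounded open interval. There $1+(1-x)y>0$ for all $x\in[a,b]$, and
$$g=\frac\tau2+\int_a^b\frac{y\,\kappa(x)\,dx}{1+(1-x)y},\qquad \frac{d^2g}{dy^2}=-2\int_a^b\frac{(1-x)\kappa(x)\,dx}{(1+(1-x)y)^3}<0 .$$
By (1), $g\to-\infty$ at both ends of $J$. So $g$ has a unique, nondegenerate maximum, and $\chi_0\ge\max(g(0),g(\infty))=|\tau|/2$.

The substitution $x=e^{s-\tau}$ shows that $g$ is jointly analytic in $(\tau,y)$. By the implicit function theorem, the maximum point and $\chi_0$ are analytic in $\tau$.

**Existence of the root.** By Lemma 2, the set $E=g(\mathbb H)\cap\mathbb R$ lies in $(\chi_0,\infty)$. It is open because $g$ is an open map. It is nonempty because $g$ maps a neighbourhood of $x_*$ onto a neighbourhood of $\chi_0$, and values above $\chi_0$ can be taken only at conjugate pairs of non-real points.

By Fatou's lemma, the right side of (11) tends to infinity as $\zeta$ approaches any point of $[a,b]$. So if $\chi_j\in E$ and $\chi_j\to\chi$, every limit point of the corresponding roots lies in $\mathbb H\cup J$ and solves $g=\chi$. If $\chi>\chi_0$, it lies in $\mathbb H$. Thus $E$ is also closed in $(\chi_0,\infty)$, and $E=(\chi_0,\infty)$. This proves (a). ∎

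The same argument shows that $\zeta\to x_*$ as $\chi\downarrow\chi_0$.

## 4. Contours

Assume $\chi\ge|\tau|/2$. Then $u$ is a continuous map from the Riemann sphere to $[-\infty,\infty]$, and $u(\bar z)=u(z)$. Near $\infty$ it equals $(\tau/2-\chi)\log|z|$ plus a harmonic function. The signs of $\nu$ show that

- $u$ is superharmonic off $[a,1]\cup\{\infty\}$, where the zeros of $G_v$ accumulate;
- $u$ is subharmonic off $\{0\}\cup[1,b]$, where the poles accumulate.

To keep contours finite, fix any $R>1$ and replace these four pieces by four real intervals. From left to right they are
$$Z_1=(-\infty,-R),\qquad P_1=(-1/R,0),\qquad Z_2=(a,1),\qquad P_2=(1,b).$$
A *path* means a finite polygonal path lying in $\mathbb H$, except that its endpoints may be real. It may intersect itself.

**Lemma 3.** Let $p\ne0$, $\operatorname{Im}p\ge0$ and $\lambda\in\mathbb R$. If $u(p)<\lambda$, there is a path from $p$ to $Z_1\cup Z_2$ on which $u<\lambda$. If $u(p)>\lambda$, there is a path from $p$ to $P_1\cup P_2$ on which $u>\lambda$.

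*Proof.* Let $\Omega$ be the component of $\{u<\lambda\}$ in the sphere that contains $p$. If $\Omega$ missed $[a,1]\cup\{\infty\}$, then $u$ would be superharmonic in $\Omega$ and equal to $\lambda$ on its nonempty boundary. The minimum principle would give $u(p)\ge\lambda$.

So $\Omega$ meets $[a,1]\cup\{\infty\}$ and, being open, meets $Z_1\cup Z_2$. Join $p$ to that set by a polygon in $\Omega\setminus\{\infty\}$. Reflect its lower parts into the closed upper half-plane, and push it slightly off $\mathbb R$, keeping the endpoints fixed. The second statement follows in the same way from the maximum principle. ∎

A path $\gamma$ with real endpoints forms, together with its mirror image, a closed curve, which we call its *double*. We orient the double to have winding number $1$ about the real points between the endpoints. It has winding number $0$ about the real points outside them.

Following this winding number along a second path $\gamma'$ with real endpoints gives the **crossing rule**:

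- If $\gamma$ and $\gamma'$ are disjoint, then both or neither of the endpoints of $\gamma'$ lie between those of $\gamma$.
- If they meet only in one transversal crossing in $\mathbb H$, then exactly one does.

## 5. The bulk: proof of (b)

It suffices to show that $K(v_1,v_2)\to\mathcal B_\zeta(v_1-v_2)$, where $v_1=v_2$ is allowed.

**The contours.** By Lemma 2, $S''(\zeta)\ne0$. Take two short perpendicular segments centred at $\zeta$, such that the second derivative of $u$ is negative along the first and positive along the second. Apply Lemma 3 with $\lambda=u(\zeta)$ at their four ends. This extends the segments to paths $\gamma_-$ and $\gamma_+$ such that

- $\gamma_-$ has its endpoints in $Z_1\cup Z_2$, and $u<u(\zeta)$ on it except at $\zeta$;
- $\gamma_+$ has its endpoints in $P_1\cup P_2$, and $u>u(\zeta)$ on it except at $\zeta$.

The paths meet only at $\zeta$, where they cross once. So exactly one endpoint of $\gamma_+$ lies between those of $\gamma_-$. Given the order of the four intervals, **$\gamma_-$ must join $Z_1$ to $Z_2$, and $\gamma_+$ must join $P_1$ to $P_2$.** Hence their doubles $\Gamma_-,\Gamma_+$ satisfy the hypotheses of Lemma 1 for small $r$.

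**The double integral.** Put $u_r=r\log|G_{v_1}|$. By Hurwitz's theorem, $G_{v_1}$ has a critical point $\zeta_r\to\zeta$. Translate the two segments by $\zeta_r-\zeta$, and reconnect their ends to the rest of the paths by segments of length $o(1)$. For small $r$ the new paths meet only at $\zeta_r$. For some fixed $c>0$,
$$u_r(z)\le u_r(\zeta_r)-c|z-\zeta_r|^2\ \text{ on }\gamma_-,\qquad u_r(w)\ge u_r(\zeta_r)+c|w-\zeta_r|^2\ \text{ on }\gamma_+ .$$
On the two central segments this is Taylor's formula. On the rest it follows from (9) and the strict inequalities for $u$.

The curve $\Gamma_+$ stays away from $0$ and $1$. So (6), or its reciprocal if $\Delta t<0$, gives
$$\frac{G_{v_1}(w)}{G_{v_2}(w)}\longrightarrow(1-w)^{\Delta t}w^{-\Delta h-\Delta t/2}\quad\text{uniformly on }\Gamma_+.\tag{12}$$
Using conjugation symmetry and $|z-\bar w|\ge|z-w|$ for $z,w\in\mathbb H$, we obtain
$$|I|\le\text{const}\cdot\int_{\gamma_-}\int_{\gamma_+}\frac{e^{-c(|z-\zeta_r|^2+|w-\zeta_r|^2)/r}}{|z-w|}\,|dw|\,|dz| .$$
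The two perpendicular segments contribute at most $\int_{\mathbb R^2}e^{-c|p|^2/r}|p|^{-1}dp=O(\sqrt r)$. Elsewhere $|z-w|$ is bounded below and the numerator is exponentially small. So $I\to0$.

**The residue.** The points $\zeta_r,\bar\zeta_r$ cut $\Gamma_+$ into two arcs. One runs from $\bar\zeta_r$ to $\zeta_r$ through $P_2$, and on it $\operatorname{ind}_{\Gamma_-}=0$. The other runs back through $P_1$, and on it $\operatorname{ind}_{\Gamma_-}=1$.

The last term of (7) is therefore an integral from $\bar\zeta_r$ to $\zeta_r$, through $P_2$ if $\Delta t\ge0$ and through $P_1$ if $\Delta t<0$. By (12) it converges to (2). Indeed, for $\Delta t\ge0$ there is no pole at $1$, so the crossing can be moved from $P_2$ to $(0,1)$. ∎

**Remark.** This proof of (b), and the proof that $\zeta$ is unique and simple, use only $(1-x)\kappa\ge0$ and $\kappa\not\equiv0$. So they apply to every limit wall with $|\alpha|\le\frac12$, lattice slopes included, wherever $g$ is nonconstant and $g=\chi$ has a root in $\mathbb H$.

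## 6. The frozen region and the limit shape

### Proof of (c)

Let $rv\to(\tau,\chi)$ with $|\tau|/2\le\chi<\chi_0(\tau)$. Then $x_*\ne0,\infty$. For real $x$ near $x_*$, (8) gives $xu'(x)=g(x)-\chi>0$. Choose $x_-,x_+$ near $x_*$ with $|x_-|<|x_+|$, so that $u(x_-)<u(x_+)$. Take $R$ so large that $1/R<|x_\pm|<R$.

Apply Lemma 3 with $\lambda$ strictly between these two values. We get a path $\gamma_-$ from $x_-$ to $Z_1\cup Z_2$ and a path $\gamma_+$ from $x_+$ to $P_1\cup P_2$, with
$$\max_{\gamma_-}u<\min_{\gamma_+}u .\tag{13}$$
The paths are disjoint. For each position of $x_*$, the crossing rule leaves just one possibility for their other endpoints, shown in the table. The table also gives cycles for Lemma 1. There $\hat\gamma$ denotes the double of $\gamma$, and the circles are centred at $0$ and positively oriented.

| $x_*$ lies in | $\gamma_-$ ends in | $\gamma_+$ ends in | $\Gamma_-$ | $\Gamma_+$ |
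|---|---|---|---|---|
| $(-\infty,0)$ | $Z_2$ | $P_2$ | $\hat\gamma_-$ | $\hat\gamma_+$ |
| $(0,a)$ | $Z_1$ | $P_2$ | $\hat\gamma_-$ | $\hat\gamma_+$ plus a small circle |
| $(b,\infty)$ | $Z_2$ | $P_1$ | a large circle minus $\hat\gamma_-$ | $\hat\gamma_+$ |

Use (7) with $v_1=v_2=v$. The circles contribute nothing to $I$, because $1/G_v$ is regular at $0$ and $G_v$ is regular at $\infty$. So $I=O(e^{-c/r})$ by (9) and (13).

The other term is $\frac1{2\pi i}\int_{\Gamma_+}(1-\operatorname{ind}_{\Gamma_-}(w))\,dw/w$.

- In the first row the index vanishes on $\Gamma_+$, so the term is $1$.
- In the second row the index is $1$ on the small circle. It is $0$ on $\hat\gamma_+$, which does not wind about $0$. The term is $0$.
- In the third row the index is $1$ on $\Gamma_+$, so the term is $0$.

This proves the estimate along every sequence for which $rv$ converges. In the frozen region $\rho$ is locally constant, because $x_*$ is continuous in $\tau$ and avoids $0$ and $\infty$. A failure of uniformity on a compact set would therefore give a contradiction along a convergent subsequence. ∎

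**The turning points.** The frozen boundary touches the floor edge $\chi=|\tau|/2$ when $x_*=0$ or $x_*=\infty$. These two conditions read
$$\int_A^B\big(\alpha(s)+\tfrac12\operatorname{sgn}(\tau-s)\big)e^{\mp s}\,ds=0 .$$
Both integrals increase strictly with $\tau$, from a negative to a positive value. So there are exactly two turning points. By concavity, $x_*<0$ exactly when the first integral is positive and the second is negative, that is, between the turning points.

### Proof of (d)

Cut column $\lfloor\tau/r\rfloor$ into blocks of $j$ consecutive sites. For $y>|\tau|/2$, let $X(y)$ be the fraction of occupied sites in the block at height $y/r$. In the bulk, (b) shows that the covariance of two sites at distance $k\ne0$ tends to
$$-\mathcal B_\zeta(0,k)\,\mathcal B_\zeta(0,-k)=-\Big(\frac{\sin(k\arg\zeta)}{\pi k}\Big)^2\le0 .$$
Together with (c), this gives $\limsup\mathbb E\,(X(y)-\rho(\tau,y))^2\le1/j$ for all $y\ne\chi_0(\tau)$. Since $X$ is bounded, integration over $y$ gives
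$$\limsup_{r\to0}\ \mathbb E\,\big|rH_\pi(\lfloor\tau/r\rfloor,\chi/r)-H(\tau,\chi)\big|\le\chi/\sqrt j .$$
Let $j\to\infty$. By interlacing, $H_\pi$ has bounded increments between neighbouring sites, so the convergence is locally uniform.

We claim that in the bulk
$$H=\chi-\frac\tau2+\frac1\pi\int\arg(\zeta-x)\,d\nu(x).\tag{14}$$
The integral is $\operatorname{Im}S(\zeta)$. Since $S'(\zeta)=0$, both sides have $\chi$-derivative $1-\frac1\pi\arg\zeta$.

It remains to compare the two sides as $\chi\downarrow\chi_0$, when $\zeta\to x_*$. In the three rows of the table, the right side tends to $0$, $\chi_0+\tau/2$ and $\chi_0-\tau/2$ respectively. In the second row concavity gives $g(0)>g(\infty)$, so $\tau<0$. Likewise $\tau>0$ in the third row. In each row the limit is therefore $H(\tau,\chi_0)$. If $x_*\in\{0,\infty\}$, both sides tend to $0$. This proves (14).

The simple root $\zeta$ is analytic in $(\tau,\chi)$. Substituting $x=e^{s-\tau}$ in (14) shows that $H$ is analytic too. ∎

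## 7. The bead limit: proof of (e)

Because $\zeta$ is already known to be unique, it is enough to find one root near $1$.

**The root.** For $0<\operatorname{Im}\omega<\pi$, substitute $x=e^{s-\tau}$ in the definition of $g$ and integrate by parts. With principal logarithms,
$$\begin{aligned}
g(e^\omega)&=\frac12\int_A^B\coth\frac{\omega+\tau-s}2\,\Big(\alpha(s)+\frac12\operatorname{sgn}(\tau-s)\Big)ds\\
&=\sum_kd_k\log\Big(2\sinh\frac{\omega+\tau-A_k}2\Big)-\log\Big(2\sinh\frac\omega2\Big).
\end{aligned}$$
We have $\sum_{A_k>\tau_0}d_k=\frac12-\alpha_+$ and $\ell^{1-d}=\Lambda e^{-\chi}$. Hence, locally uniformly for $s\in\mathbb H$,
$$g(e^{\ell s})-\chi\longrightarrow\log\phi(s)-\log s,\qquad \phi(s)=e^{i\pi(1/2-\alpha_+)}(s+y)^d.\tag{15}$$

The function $\phi$ maps $\mathbb H$ into the sector $\Sigma\subset\mathbb H$ of arguments between $\pi(\frac12-\alpha_+)$ and $\pi(\frac12-\alpha_-)$, inclusive. On $\Sigma$ we have $c|s|\le|s+y|\le|s|+|y|$ for some $c>0$. Since $|d|<1$, the function $\phi$ maps $\Sigma\cap\{1/T\le|s|\le T\}$ into itself for large $T$. Brouwer's theorem gives a solution $\sigma$ of (4).

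By (15) and Hurwitz's theorem, any solution of (4) in $\mathbb H$ is a limit of roots of $g(e^{\ell s})=\chi$. By Lemma 2 these roots equal $\ell^{-1}\log\zeta$. So $\ell^{-1}\log\zeta\to\sigma$, and $\sigma$ is unique.

If $\tau=\tau_0$ is not a corner, then $\phi$ is constant and the error in (15) is $O(\ell)$. This gives the stated expansion of $\log\zeta$. In particular $1-\partial_\chi H$ is positive and decays exponentially, so the limit shape is not algebraic.

**The kernel.** The path in (2) can always be taken to cross $(0,1)$ if $\Delta h\le0$, and $(1,\infty)$ if $\Delta h>0$. Indeed, for $\Delta t\ge0$ the integrand is regular at $1$. For $\Delta t<0$ it is regular at $0$ when $\Delta h\le0$, and it is $O(z^{-2})$ at infinity when $\Delta h>0$.

The substitution $z=e^{\ell s}$ now gives an integral over a bounded path that avoids $s=0$. For fixed $\Delta t$, and uniformly for bounded $\Delta\xi=\ell\Delta h$,
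$$\begin{aligned}
\mathcal B_\zeta(\Delta t,\Delta h)&=\frac\ell{2\pi i}\int\Big(-2\sinh\frac{\ell s}2\Big)^{\Delta t}e^{-s\Delta\xi}\,ds\\
&=\ell\,(-\ell)^{\Delta t}\Big[\frac1{2\pi i}\int_{\bar\sigma}^\sigma s^{\Delta t}e^{-s\Delta\xi}\,ds+o(1)\Big].
\end{aligned}\tag{16}$$
The last path passes to the left of $0$ if $\Delta\xi\le0$, and to the right otherwise.

For $\Delta t\ge0$, straighten this path to a vertical segment. For $\Delta t<0$ and $\Delta\xi\ne0$, use Jordan's lemma to open it into the two complementary vertical half-lines. Put $s=\operatorname{Re}\sigma+i\varphi\operatorname{Im}\sigma$. The main term in the brackets becomes $|\sigma|^{\Delta t}e^{-\Delta\xi\operatorname{Re}\sigma}$ times the bead kernel (3), with $\beta=\cos\arg\sigma$ and $\delta=\operatorname{Im}\sigma$.

This prefactor and $(-\ell)^{\Delta t}$ cancel in determinants. The remaining factor $\ell$ is the spacing of the rescaled sites. By (16), the joint factorial moments of the numbers of points in bounded intervals are Riemann sums converging to those of the bead process. Hadamard's inequality bounds the moments of order $k$ by $\text{const}^k\,k^{k/2}$, so they determine the limiting law. The point processes therefore converge. ∎
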